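\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}
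\renewcommand{\Re}{\operatorname{Re}}

\title{Thermal states of conformal nets\\ are characters of Zhu's algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conformal net on the real line can have many equilibrium states at a given temperature.
We show that every primary KMS state of a conformal net has one-point functions, that these form a character of the Zhu algebra of the associated VOA, and that this character determines the state.
At zero temperature one obtains a point of the associated variety instead.
We then classify the primary KMS states and ground states of the Virasoro nets with central charge $c>1$.
In particular, the list of thermal states found by Camassa, Longo, Tanimoto and Weiner is complete.
\end{abstract}

\tableofcontents

\section{Introduction}

A chiral conformal field theory in thermal equilibrium can be described in the language of operator algebras or in that of vertex algebras. We begin with an informal account of each.

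\begin{itemize}
\item\underline{KMS states}:
A conformal net $\cA$ attaches a von Neumann algebra to each bounded interval of $\bbR$, and time evolution is translation.
An equilibrium state at inverse temperature $\beta$ is a locally normal state satisfying the {\bf KMS condition} (Definition~\ref{def:KMS}).
The pure phases are the {\bf primary} KMS states.
We allow $\beta=\infty$, which gives the ground states.

\item\underline{Zhu's algebra}:
In the Euclidean picture, thermal correlators live on the {\bf cylinder} $\bbC/i\beta\bbZ$.
If the thermal circle is regarded as space, the ends of the cylinder should carry a lowest weight vector for the vertex operator algebra $V$ of the theory.
Lowest weight spaces are modules over {\bf Zhu's algebra} \cite{Zhu96}, and correlators which cluster at long distance should come from its one-dimensional modules.
\end{itemize}

The definition of a KMS state mentions only bounded operators. It does not say that any quantum field, even the energy density, has an expectation value. It is therefore not clear that the second description accounts for all the states of the first.

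The classification of KMS states of conformal nets was begun by Camassa, Longo, Tanimoto and Weiner.
They proved that a completely rational net has exactly one KMS state at each positive temperature \cite{CLTW1}, and they classified the KMS states of the $U(1)$-current net and of the Virasoro net $\Vir_1$ \cite{CLTW2}.
For $\Vir_c$ with $c>1$ they constructed a one-parameter family of primary KMS states, and left open whether there are others.
Their argument for $c=1$ uses that $\Vir_1$ is the fixed point net of $SU(2)_1$ under a compact group, and no such presentation is available for $c>1$.
At zero temperature, Tanimoto proved a uniqueness theorem for loop algebras \cite{Tan11} and constructed a family of ground states of $\Vir_c$ for $c\ge1$ \cite{Tan18}.

Henriques and Tener have shown that every conformal net has an associated unitary VOA \cite{HT}. Our first result uses their construction to justify the Euclidean picture, with no rationality assumption on the net and no regularity assumption on the state.

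\begin{thmalpha}\label{thm:A}
Let $\cA$ be a conformal net with associated VOA $V$, and let $0<\beta\le\infty$.
Every primary $\beta$-KMS state $\omega$ has finite energy density, and has one-point functions $\lambda_\omega:V\to\bbC$.
The functional $\lambda_\omega$ is a character of Zhu's algebra if $\beta<\infty$, and of $V/C_2(V)$ if $\beta=\infty$.
The map $\omega\mapsto\lambda_\omega$ is injective.
\end{thmalpha}

This is Proposition~\ref{prop:finite} together with Theorem~\ref{thm:zhu}. It has the following consequence (Corollary~\ref{cor:gen}).

\begin{thmalpha}\label{thm:B}
A primary $\beta$-KMS state is determined by the one-point functions of any set of strong generators of $V$.
If $V$ is $C_2$-cofinite, then the vacuum is the only primary ground state.
\end{thmalpha}

Not every character comes from a state, and we do not determine the image of $\omega\mapsto\lambda_\omega$ for a general net. We do determine it for the Virasoro nets (Theorem~\ref{thm:vir}), which answers the question left open in \cite{CLTW2}.

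\begin{thmalpha}\label{thm:C}
Let $c>1$ and $0<\beta\le\infty$. The energy density is a bijection
\[
\big\{\text{primary $\beta$-KMS states of }\Vir_c\big\}\;\longrightarrow\;\Big[\frac{\pi}{12\beta^2},\,\infty\Big).
\]
Every such state is one of those constructed in \cite{CLTW2} (for $\beta<\infty$) or \cite{Tan18} (for $\beta=\infty$).
\end{thmalpha}

We now outline the proofs.
The main idea comes from \cite{HT}, where bounded local operators are inserted along arcs (`worms') inside an annulus, and point insertions are obtained by averaging rotated worms.
The KMS condition gives contour integral identities for worms lying on the real line.
If the worms can be rotated holomorphically into the complex plane, these identities survive the averaging and become Zhu's relations.

To make room for the rotation, we show that the thermal vector lies in the range of an annulus.
We first prove that the energy density is finite, by expanding one region while compressing a distant one.
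A conformal welding argument then improves finite energy to analyticity.
The use of diffeomorphisms to change the local temperature appears in \cite{GLM18}.
The welding formula is modelled on those of Fewster--Hollands \cite{FH19} and Gaw\k{e}dzki--Koz{\l}owski \cite{GK20}, who work with explicitly given states.

For Theorem~\ref{thm:C} it remains to exclude energy densities below $\pi/12\beta^2$.
We use the embedding of $\Vir_c$ into the $U(1)$-current net due to Buchholz and Schulz-Mirbach \cite{BSM90}.
In the spirit of \cite{AHKT77,CLTW2}, we extend the state to the larger algebra.
There is no gauge group, and we do not show that the extension is KMS.
It does satisfy the Ward identity of the stress-energy tensor, which suffices to compute the two-point function of the current. Positivity of that function gives the bound.

Section~\ref{sec:nets} collects the background, including the results of Henriques and Tener that we use.
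Section~\ref{sec:KMS} proves that the energy density is finite, and Section~\ref{sec:welding} contains the welding argument.
Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:points}, and Theorem~\ref{thm:C} in Section~\ref{sec:vir}.

\section{Conformal nets on the line}\label{sec:nets}

Let $\cA$ be a non-trivial conformal net in the sense of \cite[\S2]{HT}, with vacuum sector $H_0$, vacuum vector $\Omega$, central charge $c$, and projective representation $U$ of $\Diff(S^1)$.
The eigenspaces $V(n)$ of $L_0$ are finite-dimensional,\footnote{This is an assumption in \cite{HT}. It is automatic by \cite[Thm.~B]{HT26}.} and $V=\bigoplus V(n)$ is a VOA whose conformal vector we denote by $\nu$.
We freely use the Reeh--Schlieder theorem, additivity, Haag duality on the circle, and the fact that the local algebras are type III factors.

We identify the unit disc with the upper half-plane, so that $S^1=\bbR\cup\{\infty\}$.
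Intervals are compact subintervals of $\bbR$ unless stated otherwise, and $\cA_{loc}:=\bigcup_I\cA(I)$.
Translations act on $\cA_{loc}$ by $\tau_t=\operatorname{Ad}e^{itP}$.
Inner products are linear in the second variable.

\subsection{Local Hamiltonians}

Write $T(g)=\int T(y)g(y)\,dy$ for the stress-energy tensor, normalised so that $P=T(1)$.
For real $g\in C_c^\infty(\bbR)$, the operator $T(g)$ is essentially self-adjoint on the smooth vectors of $L_0$, and $e^{itT(g)}$ implements the flow of $g\partial_y$.
The unitaries $U(\gamma)$ preserve the smooth vectors. If $\gamma$ is a compactly supported diffeomorphism of $\bbR$, then
\begin{equation}\label{eq:schwarzian}
U(\gamma)T(y)U(\gamma)^*=\gamma'(y)^2\,T(\gamma(y))-\tfrac{c}{24\pi}\{\gamma,y\},
\end{equation}
where $\{\gamma,y\}$ is the Schwarzian derivative.
We also need the quantum energy inequality of \cite{FH05}:
\begin{equation}\label{eq:QEI}
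T(g)\ \ge\ -\tfrac{c}{12\pi}\int\big((\sqrt g\,)'\big)^2\ >\ -\infty\qquad\text{for }0\le g\in C_c^\infty(\bbR).
\end{equation}

\begin{defn}
A \emph{local Hamiltonian} for an interval $I$ is an operator $N=T(\chi)+C$, where $0\le\chi\in C_c^\infty(\bbR)$ equals $1$ near $I$ and the constant $C$ is chosen so that $N\ge1$.
\end{defn}

\begin{lem}\label{lem:forms}
Let $N$ be a local Hamiltonian for $I$.
\begin{enumerate}[i)]
\item For $g$ supported in $I$, the operator $T(g)$ extends to a form on $\Dom N^{1/2}$, and
\[
|\langle\zeta,T(g)\zeta'\rangle|\le C\|g\|_{C^1}\|N^{1/2}\zeta\|\,\|N^{1/2}\zeta'\|.
\]
\item For $\gamma$ supported in $I$, the unitary $U(\gamma)$ is bounded on $\Dom N^{1/2}$, locally uniformly in $\gamma$.
\item Let $U_t$ implement a smooth path of such diffeomorphisms, with $\partial_tU_t=iU_tT(g_t)$ on smooth vectors. Then $\partial_t\langle\zeta,U_t\zeta'\rangle=i\langle U_t^*\zeta,T(g_t)\zeta'\rangle$ for $\zeta,\zeta'\in\Dom N^{1/2}$, and this derivative is continuous.
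\end{enumerate}
\end{lem}

\begin{proof}
For (i) we may take $g$ real, and apply \eqref{eq:QEI} to $\chi\pm g/(2\|g\|_{C^1})$.
Part (ii) follows because $U(\gamma)^*NU(\gamma)=N+T(1/\gamma'-1)+\mathrm{const}$.
For (iii), approximate $\zeta$ and $\zeta'$ by smooth vectors in the norm of $\Dom N^{1/2}$. By (i) and (ii), the derivatives converge locally uniformly in $t$.
\end{proof}

By (iii), the form in (i) does not depend on the choice of $N$.

\subsection{Annuli, worms and point insertions}

Fix $0\le f\in C_c^\infty(\bbR)$ supported in $I$. For small $t\in\bbC$ with $\Im t\ge0$, set
\[
\gamma_t(y):=y+tf(y).
\]
The region between $\bbR$ and $\gamma_t(\bbR)$ is an annulus localised in $I$ in the sense of \cite[\S4]{HT}.
Its outgoing boundary is parametrised by the identity, and its incoming boundary by $\gamma_t$.
The framing $(y,\sigma)\mapsto\gamma_{(1-\sigma)t}(y)$ lifts it to the centrally extended semigroup of annuli.
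We write $A_t$ both for this lift and for the corresponding operator on $H_0$.

\begin{thm}[Henriques--Tener]\label{thm:annuli}\leavevmode
\begin{enumerate}[i)]
\item We have $A_t\in\cA(I)$ and $A_0=1$. The map $t\mapsto A_t$ is strongly continuous, and is holomorphic for $\Im t>0$. For real $t$, the operator $A_t$ is a unitary implementing $\gamma_t$, and $\partial_tA_t=iA_tT(f/\gamma_t')$ on smooth vectors.
\item If $\Im t>0$ and $f>0$ on $\supp g$, then $T(g)A_t$ is everywhere defined and belongs to $\cA(I)$.
\end{enumerate}
\end{thm}

Part (i) is \cite[Thms.~6.4 and 7.4]{HTint}, and part (ii) is \cite[Thm.~7.11 and Prop.~8.4]{HT}.
By the closed graph theorem, $T(g)A_t$ depends norm continuously on $g$.

Now let $A=A_{i\epsilon}$, and let $B=A^\dagger\cup A$ be its double. The interior of $B$ is the lens
\[
\mathring B=\{z:|\Im z|<\epsilon f(\Re z)\}.
\]
A \emph{worm} is an operator $x\in\cA(I_0)$ together with an embedding of the interval $I_0$ into $\mathring B$.
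A \emph{point insertion} $v(z)$ is a vector $v\in V$ placed at $z\in\mathring B$, in the standard coordinate of $\bbC$.
Disjoint insertions $u_1,\dots,u_n$ of either kind give an operator $B[u_1\dots u_n]$ on $H_0$.
An insertion $u$ in the interior of a disc $D$ gives a vector $|u\rangle_D$ in the vacuum sector $H_0(D)$ of that disc.

\begin{thm}[Henriques--Tener]\label{thm:worms}\leavevmode
\begin{enumerate}[i)]
\item The operators $B[u_1\dots u_n]$ lie in $\cA(I)$. They depend holomorphically on the insertion points and on holomorphic families of embeddings of the worms.
\item For worms on disjoint real intervals, $B[x_1\dots x_n]=A^*x_1\cdots x_nA$. If $f>0$ on $\supp g$, then $\int g(y)B[\nu(y)]\,dy=-2\pi A^*T(g)A$.
\item The Laurent expansion of $B[a(z)b(0)]$ at $z=0$ is $\sum_nB[(a_{(n)}b)(0)]\,z^{-n-1}$.
\item There is a vector $\Omega_B\in H_0$, separating for $\cA(I)$, with the following property. Given a disc $D\subset\mathring B$ and insertions $u_1,\dots,u_n$ outside $D$, there is a bounded operator $Z:H_0(D)\to H_0$ such that $B[u\,u_1\dots u_n]\Omega_B=Z|u\rangle_D$ for every insertion $u$ in $\mathring D$.
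\end{enumerate}
\end{thm}

In \cite{HT}, part (i) is Lemmas 5.6, 5.8, 6.8 and 6.13.
The first formula in (ii) is the definition, and the second is obtained, in the coordinate of the circle, in the proof of Theorem 7.11.
Part (iii) is Lemma 7.6.
In (iv), $\Omega_B$ is the vacuum vector of the disc bounded by the incoming boundary of $B$, transported to $H_0$. The statement follows from Lemmas 5.3 and 6.10 and the rule for gluing an annulus onto a disc.

If $D$ is a round disc centred at $0$, then $v\mapsto|v(0)\rangle_D$ identifies $V(n)$ with the subspace of $H_0(D)$ on which the rotation $z\mapsto tz$ acts by $t^n$.
For a worm $x$, we write $p_n|x\rangle\in V(n)$ for the corresponding component of $|x\rangle_D$. It does not depend on $D$ \cite[\S7.1]{HT}, and it is zero for $n<0$.

\section{KMS states}\label{sec:KMS}

\subsection{The thermal cylinder}

Let $\Sigma:=\bbC/i\beta\bbZ$ if $\beta<\infty$, and $\Sigma:=\bbC$ if $\beta=\infty$.
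Thus $\Sigma$ is a sphere with two punctures or one puncture, which we call its \emph{ends}. Set
\[
k(z):=\frac{2\pi/\beta}{1-e^{-2\pi z/\beta}}\quad(\beta<\infty),\qquad\qquad k(z):=\frac1z\quad(\beta=\infty).
\]
The only pole of $k$ on $\Sigma$ is at $0$, with residue $1$.
For $\beta<\infty$, it tends exponentially fast to $0$ at the left end and to $2\pi/\beta$ at the right end.

\begin{defn}\label{def:KMS}
A \emph{$\beta$-KMS state} is a state $\omega$ on $\cA_{loc}$, normal on each $\cA(I)$, with the following property. For all $x,x'\in\cA_{loc}$ there is a bounded holomorphic function $F_{x,x'}$ on $\Sigma\setminus\bbR$, continuous up to $\bbR$ from either side, such that
\[
F_{x,x'}(t+i0)=\omega(x\tau_t(x')),\qquad F_{x,x'}(t-i0)=\omega(\tau_t(x')x).
\]
The state is \emph{primary} if its GNS representation generates a factor.
\end{defn}

We recall some standard facts \cite[\S5.3]{BR}.
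A KMS state is translation invariant.
Let $\Psi$ be its GNS vector, and let $P_\omega$ be the generator of translations with $P_\omega\Psi=0$.
If $\beta=\infty$ then $P_\omega\ge0$. If $\beta<\infty$ then $\|e^{-\beta P_\omega/2}x\Psi\|=\|x^*\Psi\|$, and $\beta P_\omega\ge1-e^{-\beta P_\omega}$. In both cases,
\begin{equation}\label{eq:passive}
\langle x\Psi,P_\omega x\Psi\rangle\ge-\|x\|^2/\beta\qquad\text{whenever }x\Psi\in\Dom P_\omega.
\end{equation}

A KMS state is primary if and only if
\begin{equation}\label{eq:mixing}
\lim_{t\to\pm\infty}\omega(x\tau_t(x'))=\omega(x)\omega(x')\qquad\text{for all }x,x'\in\cA_{loc}.
\end{equation}
Indeed, weak limit points of $\tau_t(x')$ are central by locality.
Conversely, the centre is fixed pointwise by translations, and \eqref{eq:mixing} implies that the only invariant vectors are the multiples of $\Psi$.
In particular, the restriction of a primary KMS state to a subnet is primary.

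On each $\cA(I)$, the GNS representation is unitarily equivalent to the vacuum representation.
Statements about operators affiliated with a single local algebra therefore carry over, and we omit the representation from the notation.
From now on, $\omega$ is a primary $\beta$-KMS state.

\begin{lem}\label{lem:cauchy}
Let $x\in\cA(I_1)$ and $x'\in\cA(I_2)$. Then $F_{x,x'}$ extends holomorphically to the complement in $\Sigma$ of the segment $I_1-I_2$, and tends to $\omega(x)\omega(x')$ at each end. We have
\begin{equation}\label{eq:cauchy}
F_{x,x'}(z)=\omega(x)\omega(x')+\frac1{2\pi i}\int k(t-z)\,\omega([x,\tau_t(x')])\,dt.
\end{equation}
If $\beta<\infty$, then also $\int\omega([x,\tau_t(x')])\,dt=0$.
\end{lem}

\begin{proof}
By locality, the two boundary values agree off $I_1-I_2$, so $F_{x,x'}$ extends across the rest of $\bbR$.
It is bounded, so its singularities at the ends are removable, and \eqref{eq:mixing} gives its values there.
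For the two formulas, apply the residue theorem on the complement of the segment to $k(t-z)F_{x,x'}(t)\,dt$ and to $F_{x,x'}(t)\,dt$.
\end{proof}

\subsection{Finiteness of the energy density}

\begin{prop}\label{prop:finite}
We have $\Psi\in\Dom N^{1/2}$ for every local Hamiltonian $N$. There is a number $e\ge0$, the \emph{energy density} of $\omega$, such that $\omega(T(g))=e\int g$ for all $g\in C_c^\infty(\bbR)$.
\end{prop}

\begin{proof}
Write $\delta(x)$ for the strong derivative of $\tau_t(x)$ at $t=0$, when it exists.

\emph{Step 1: Regularisers.}
Given an interval $I$, form the annuli $A_t$ from a function which is positive on $I+[-2,2]$.
Choose $\phi\in C_c^\infty(-1,1)$ with integral $1$, and set
\[
x_\epsilon:=\int\phi(s)\,\tau_s(A_{i\epsilon})\,ds.
\]
By Theorem~\ref{thm:annuli}, these operators lie in a fixed local algebra, and $x_\epsilon\to1$ strongly as $\epsilon\to0$.
The norms of $x_\epsilon$ and of $\delta(x_\epsilon)=-\int\phi'(s)\tau_s(A_{i\epsilon})\,ds$ are bounded uniformly in $\epsilon$.
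For $g$ supported in $I+[-1,1]$, the operator $T(g)x_\epsilon$ is bounded and depends continuously on $g$.

\emph{Step 2: The energy cost of a diffeomorphism.}
Let $u=U(\gamma)$ with $\gamma$ compactly supported, and let $h=1/\gamma'-1$.
By \eqref{eq:schwarzian}, we have $u^*Pu=P+T(h)+C_\gamma$ on smooth vectors, where $C_\gamma=-\frac c{24\pi}\int\{\gamma^{-1},y\}\,dy$.
Hence $c_t:=u^*\tau_t(u)$ satisfies $\partial_tc_t=ic_t(T(h_t)+C_\gamma)$ on smooth vectors, where $h_t=h(\cdot-t)$.

Suppose that $x\in\cA_{loc}$, that $\delta(x)$ exists, and that $T(h_t)x$ is bounded and norm continuous for small $t$.
Pairing on the left with smooth vectors gives $c_tx-x=i\int_0^tc_s(T(h_s)+C_\gamma)x\,ds$.
Since $\tau_t(ux)=uc_t\tau_t(x)$, it follows that $\delta(ux)=u\big(\delta(x)+i(T(h)+C_\gamma)x\big)$.
Applying \eqref{eq:passive} to $ux$, we obtain
\begin{equation}\label{eq:cost}
-\omega(x^*T(h)x)\ \le\ (|C_\gamma|+1/\beta)\|x\|^2+\|x\|\,\|\delta(x)\|.
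\end{equation}

\emph{Step 3: Moving the compression to infinity.}
Let $g\in C_c^\infty(\bbR)$ with $0\le g<1$.
Choose $0\le\tilde g\in C_c^\infty(\bbR)$ with $\int\frac{\tilde g}{1+\tilde g}=\int\frac g{1-g}$.
For large $R$, the function $h=-g+\tilde g(\cdot-R)$ satisfies $\int(\frac1{1+h}-1)=0$.
It therefore comes from a compactly supported diffeomorphism $\gamma$, and $C_\gamma$ is independent of $R$.

Let $x_\epsilon$ be regularisers for an interval containing $\supp g$.
Fix one regulariser $\tilde x$ for an interval containing $\supp\tilde g$, with $\omega(\tilde x^*\tilde x)>0$.
Apply \eqref{eq:cost} to $x=x_\epsilon\tau_R(\tilde x)$.
For large $R$, the contribution of $\tilde g$ to $x^*T(h)x$ is $x_\epsilon^*x_\epsilon\,\tau_R(\tilde x^*T(\tilde g)\tilde x)$, whose norm is bounded uniformly in $\epsilon$ and $R$. Hence
\[
\omega\big(x_\epsilon^*T(g)x_\epsilon\;\tau_R(\tilde x^*\tilde x)\big)\le C
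\]
with $C$ independent of $\epsilon$ and $R$.
Letting $R\to\infty$ and using \eqref{eq:mixing}, we find that $\langle x_\epsilon\Psi,T(g)x_\epsilon\Psi\rangle\le C/\omega(\tilde x^*\tilde x)$.
The operator $T(g)$ is bounded below and $x_\epsilon\Psi\to\Psi$, so $\Psi$ lies in the form domain of $T(g)$. After rescaling $g$, this proves the first claim.

By Lemma~\ref{lem:forms}, $g\mapsto\omega(T(g))$ is a translation invariant distribution, hence a constant $e$.
Applying \eqref{eq:QEI} to $g(\cdot/L)$ and letting $L\to\infty$ gives $e\ge0$.
\end{proof}

\section{Conformal welding}\label{sec:welding}

The goal of this section is to show that $\Psi$ lies in the range of an annulus.

\subsection{The Ward identity}

Let $x\in\cA(I)$. The distributions $\omega(xT(y))$ and $\omega(T(y)x)$ are defined in each of the following cases:
\begin{enumerate}[(a)]
\item $x=U(\gamma)$, by Lemma~\ref{lem:forms} and Proposition~\ref{prop:finite};
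\item $x$ is arbitrary, and $\Psi\in\Dom T(g)$ for all $g\in C_c^\infty(\bbR)$.
\end{enumerate}
Proposition~\ref{prop:range}, which uses only case (a), will show that (b) always holds.

\begin{lem}\label{lem:ward}
In either case, $\omega([x,T(y)])$ is supported in $I$. The distributions $\omega(xT(y))$ and $\omega(T(y)x)$ are the boundary values, from above and from below, of
\[
F(z):=e\,\omega(x)+\frac1{2\pi i}\int k(y-z)\,\omega([x,T(y)])\,dy.
\]
This function is holomorphic on $\Sigma\setminus I$, and tends to $e\,\omega(x)$ at each end.
\end{lem}

\begin{proof}
For real $g\in C_c^\infty(\bbR)$, let $x_n=-in(e^{iT(g)/n}-1)$.
Then $\omega(x\tau_t(x_n))\to\omega(xT(g(\cdot-t)))$, boundedly for $t$ in compact sets, and similarly in the opposite order.
This follows from Lemma~\ref{lem:forms} in case (a), and from Stone's theorem in case (b). Locality gives the claim about supports.

Put $x'=x_n$ in \eqref{eq:cauchy}, pair the boundary values with a test function, and let $n\to\infty$.
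All the integrals run over a fixed compact set.
Letting $g$ tend to the delta function then identifies the boundary values of $F$.
When $\beta<\infty$, the same limits give $\int\omega([x,T(y)])\,dy=0$, so $F$ has the same value at both ends.
\end{proof}

In smeared form, the boundary value from above reads
\begin{equation}\label{eq:ward}
\omega(xT(g))=e\,\omega(x)\int g+\omega([x,T(Kg)]),\qquad Kg(y):=\frac1{2\pi i}\int k(y-s-i0)\,g(s)\,ds.
\end{equation}
The function $Kg$ is smooth. In the commutator, it is cut off away from the localisation region of $x$.

\subsection{The thermal vector lies in the range of an annulus}

Let $f_+,f_-\in C_c^\infty(\bbR)$ be complex valued.
Extend them to compactly supported smooth functions on $\{|\Im z|<\beta/2\}$, in such a way that $\bar\partial f_\pm$ vanishes to infinite order on $\bbR$.
Assume that the extensions are small in $C^1$. Then
\[
\mu(z):=\frac{\bar\partial f_\pm(z)}{1+\partial f_\pm(z)}\qquad(\pm\Im z\ge0)
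\]
is a smooth, compactly supported Beltrami coefficient on $\Sigma$.
Let $W$ be a diffeomorphism of $\Sigma$ which fixes the ends, solves $\bar\partial W=\mu\,\partial W$, and satisfies $W'\to1$ at the ends.
It exists, and is unique up to translation.
Suitably normalised, $W$ depends holomorphically on holomorphic parameters in $\mu$ and smoothly on smooth ones, in the $C^\infty$ topology \cite{AB60,ES70}.

\begin{lem}\label{lem:welding}
Suppose that $f_\pm$ are real on $\bbR$, and let $U_\pm$ implement the diffeomorphisms $\gamma_\pm=\mathrm{id}+f_\pm$ of $\bbR$. Then
\begin{equation}\label{eq:welding}
\omega\big(U_-T(y)U_+^*\big)=\omega(U_-U_+^*)\Big(e\,W'(y)^2-\tfrac c{24\pi}\{W,y\}\Big).
\end{equation}
\end{lem}

\begin{proof}
The map $\Phi(z)=z+f_\pm(z)$, for $\pm\Im z\ge0$, extends by the identity to a diffeomorphism of $\Sigma$ cut along $\bbR$.
Its Beltrami coefficient is $\mu$.
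So $w:=W\circ\Phi^{-1}$ is holomorphic on $\Sigma\setminus\bbR$ and smooth up to the cut, and
\[
w(\gamma_\pm(y)\pm i0)=W(y).
\]
Let $x=U_-U_+^*$, and let $F$ be as in Lemma~\ref{lem:ward}. We have
\[
U_-T(y)U_+^*=x\,(U_+T(y)U_+^*)=(U_-T(y)U_-^*)\,x.
\]
By \eqref{eq:schwarzian}, for either choice of sign,
\[
\omega(U_-T(y)U_+^*)=\gamma_\pm'(y)^2F(\gamma_\pm(y)\pm i0)-\tfrac c{24\pi}\omega(x)\{\gamma_\pm,y\}.
\]
Consider $Q:=\big(F+\frac c{24\pi}\omega(x)\{w,z\}\big)/(w')^2$.
By the chain rule for the Schwarzian, its two boundary values agree:
\[
Q(\gamma_\pm(y)\pm i0)=\frac{\omega(U_-T(y)U_+^*)+\frac c{24\pi}\omega(x)\{W,y\}}{W'(y)^2}.
\]
Thus $Q\circ w^{-1}$ is holomorphic off the smooth curve $W(\bbR)$, grows at most polynomially near that curve, and has no jump across it in the sense of distributions.
By Weyl's lemma it is holomorphic on $\Sigma$.
At the ends we have $w'\to1$ and $\{w,z\}\to0$, so $Q\to e\,\omega(x)$.
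Hence $Q$ is the constant $e\,\omega(x)$, which is \eqref{eq:welding}.
\end{proof}

\begin{prop}\label{prop:range}\leavevmode
\begin{enumerate}[i)]
\item For every real $g\in C_c^\infty(\bbR)$ and every $n$, we have $\Psi\in\Dom T(g)^n$.
\item For every $0\le f\in C_c^\infty(\bbR)$ and all sufficiently small $\epsilon>0$, the vector $\Psi$ lies in the range of $A_{i\epsilon}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take $U_-=e^{itT(g)}$ and $U_+=1$, with the extension of $f_-$ depending smoothly on $t$ and vanishing at $t=0$.
By Lemma~\ref{lem:forms}(iii) and \eqref{eq:welding}, the function $\omega(e^{itT(g)})$ solves a linear differential equation with a smooth coefficient for small $t$.
It is therefore smooth near $0$, so the spectral measure of $T(g)$ in $\Psi$ has all moments.

(ii) For small real $t$, let $\xi_t:=A_t^*\Psi$, and let $E(s,t):=\langle\xi_s,\xi_t\rangle=\omega(A_sA_t^*)$.
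Fix one extension of $f$, and let $W_{s,t}$ correspond to $f_-=sf$ and $f_+=tf$.
By Theorem~\ref{thm:annuli}(i), Lemma~\ref{lem:forms}(iii) and \eqref{eq:welding}, we have $\partial_sE=im(s,t)E$, where
\[
m(s,t):=\int\frac{f(y)}{1+sf'(y)}\Big(e\,W_{s,t}'(y)^2-\tfrac c{24\pi}\{W_{s,t},y\}\Big)\,dy.
\]
This expression is defined and holomorphic for small \emph{complex} $s$ and $t$.
Since $E(t,t)=1$, the kernel $E(s,t)=\exp\big(i\int_t^sm(\sigma,t)\,d\sigma\big)$ is real analytic near $(0,0)$.

It follows that $t\mapsto\xi_t$ is smooth. By Cauchy's estimates,
\[
\|\partial_t^n\xi_t\|^2=\partial_s^n\partial_t^nE\big|_{s=t}\le(C^{n+1}n!)^2
\]
for $t$ near $0$. So $\xi_t$ extends holomorphically to a disc around $0$.
The function $A_t\xi_t$ is continuous on the closed upper half of a smaller disc, holomorphic in its interior, and equal to $\Psi$ for real $t$.
It is therefore constant, and $\Psi=A_{i\epsilon}\xi_{i\epsilon}$.
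\end{proof}

\section{Point insertions in a thermal state}\label{sec:points}

\subsection{Zhu's algebra}

For $a,b\in V$, define
\[
a*b:=\Res_zk(z)Y(a,z)b,\qquad a\circ b:=\Res_zk'(z)Y(a,z)b.
\]
Let $Z_\beta(V)$ be the quotient of $V$ by the span of the elements $a\circ b$, with the product $*$.
For $\beta<\infty$ this is Zhu's algebra, written in the coordinate of the cylinder \cite{Zhu96}, \cite[\S6]{Hua05}.
For $\beta=\infty$ it is $V/C_2(V)$, whose characters are the points of the associated variety of $V$ \cite{Ara12}.
A \emph{character} of $Z_\beta(V)$ is the same thing as a linear map $\lambda:V\to\bbC$ such that
\begin{equation}\label{eq:character}
\lambda(\Omega)=1,\qquad\lambda(a*b)=\lambda(a)\lambda(b),\qquad\lambda(a\circ b)=0.
\end{equation}

\begin{lem}\label{lem:gen}
A character of $Z_\beta(V)$ is determined by its values on any set of homogeneous strong generators of $V$.
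\end{lem}

\begin{proof}
Up to terms of lower weight, $a*b=a_{(-1)}b$ and $a\circ b=-a_{(-2)}b$. Moreover, $a_{(-n-2)}b$ is a multiple of $(L_{-1}^na)_{(-2)}b$ for $n\ge0$. The claim follows from \eqref{eq:character} by induction on the weight.
\end{proof}

\subsection{The character associated to a KMS state}

Choose $f$ with $f(0)>0$. By Proposition~\ref{prop:range}, we may write $\Psi=A\xi$ with $A=A_{i\epsilon}$.
For insertions in the lens $\mathring B$, set
\[
\langle u_1\dots u_n\rangle:=\langle\xi,B[u_1\dots u_n]\xi\rangle,\qquad\qquad\lambda_\omega(v):=\langle v(0)\rangle.
\]
By Theorem~\ref{thm:worms}(ii), worms on disjoint real intervals satisfy $\langle x_1\dots x_n\rangle=\omega(x_1\cdots x_n)$, and
\begin{equation}\label{eq:nu}
\lambda_\omega(\Omega)=1,\qquad\qquad\lambda_\omega(\nu)=-2\pi e.
\end{equation}

Choose $\rho>0$ such that $8\rho<\beta/2$ and $\{|z|\le8\rho\}\subset\mathring B$.
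Let $I_0=[-\rho,\rho]$ and $D=\{|z|\le2\rho\}$.
For $x\in\cA(I_0)$, $0<|t|<2$ and $|z|<6\rho$, let $x_{t,z}$ be the worm given by $x$ and the embedding $y\mapsto z+ty$.
The next lemma is the averaging argument of \cite[Lem.~6.1]{HT}, applied to a worm passing through the centre of rotation.

\begin{lem}\label{lem:average}
The map $x\mapsto p_n|x\rangle$ from $\cA(I_0)$ to $V(n)$ is surjective.
If $v=p_n|x\rangle$, with $n\in\bbZ$, and if $u_1,\dots,u_r$ are insertions outside $z+D$, then
\begin{equation}\label{eq:average}
B[v(z)\,u_1\dots u_r]=\oint_{|t|=1}t^{-n-1}B[x_{t,z}\,u_1\dots u_r]\,\frac{dt}{2\pi i}.
\end{equation}
\end{lem}

\begin{proof}
The vectors $|x\rangle_D$ are dense in $H_0(D)$, by the Reeh--Schlieder theorem and because annuli have dense range \cite[Lem.~4.15]{HT}.
As $V(n)$ is finite-dimensional, surjectivity follows.

For $|t|=1$, the vector $|x_{t,0}\rangle_D$ is the rotation of $|x\rangle_D$ by $t$. Hence
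\[
|v(z)\rangle_{z+D}=\oint t^{-n-1}|x_{t,z}\rangle_{z+D}\,\frac{dt}{2\pi i}.
\]
By Theorem~\ref{thm:worms}(i) and (iv), the two sides of \eqref{eq:average} lie in $\cA(I)$ and agree on the separating vector $\Omega_B$.
\end{proof}

The function $t\mapsto\langle x_{t,0}\rangle$ is holomorphic for $0<|t|<2$, and \eqref{eq:average} computes its Laurent coefficients.
For positive $t$, the worm $x_{t,0}$ is the dilate of $x$. We obtain a convergent short distance expansion
\begin{equation}\label{eq:expansion}
\omega(x_{t,0})=\sum_{n\ge0}t^n\lambda_\omega\big(p_n|x\rangle\big)\qquad(x\in\cA(I_0),\ 0<t<2).
\end{equation}
Together with the surjectivity in Lemma~\ref{lem:average}, this shows that $\lambda_\omega$ does not depend on the choice of $A$.

\begin{thm}\label{thm:zhu}
The functional $\lambda_\omega$ is a character of $Z_\beta(V)$, and it determines the primary $\beta$-KMS state $\omega$.
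\end{thm}

\begin{proof}
Let $a\in V(m)$ and $b\in V(n)$, and write $a=p_m|x\rangle$ and $b=p_n|x'\rangle$ with $x,x'\in\cA(I_0)$.
The function $\langle x_{s,z}\,x'_{t,0}\rangle$ is holomorphic for $0<|s|,|t|<2$ and $4\rho<|z|<6\rho$.

Suppose first that $s,t>0$. For real $z$ this function equals $\omega(x'_{t,0}\tau_z(x_{s,0}))$.
It therefore agrees with the KMS function $F_{x'_{t,0},x_{s,0}}(z)$ on the whole annulus $4\rho<|z|<6\rho$.
By Lemma~\ref{lem:cauchy}, we can push the contour $|z|=5\rho$ to the ends of $\Sigma$, which gives
\begin{equation}\label{eq:contours}
\oint k(z)\langle x_{s,z}\,x'_{t,0}\rangle\frac{dz}{2\pi i}=\langle x_{s,0}\rangle\langle x'_{t,0}\rangle,
\qquad
\oint k'(z)\langle x_{s,z}\,x'_{t,0}\rangle\frac{dz}{2\pi i}=0.
\end{equation}
By analytic continuation, \eqref{eq:contours} also holds for complex $s$ and $t$.
Multiply by $s^{-m-1}t^{-n-1}$ and integrate over $|s|=|t|=1$. Lemma~\ref{lem:average} yields
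\[
\oint k(z)\langle a(z)b(0)\rangle\frac{dz}{2\pi i}=\lambda_\omega(a)\lambda_\omega(b),
\qquad
\oint k'(z)\langle a(z)b(0)\rangle\frac{dz}{2\pi i}=0.
\]
By Theorem~\ref{thm:worms}(iii), the left-hand sides are $\lambda_\omega(a*b)$ and $\lambda_\omega(a\circ b)$. So $\lambda_\omega$ is a character.

Now suppose that $\lambda_\omega=\lambda_{\omega'}$, and take $\rho$ small enough for both states.
By \eqref{eq:expansion}, they agree on $\cA(I_0)$.
For $x_1,\dots,x_r\in\cA(\frac12I_0)$, the function
\[
(t_1,\dots,t_r)\mapsto(\omega-\omega')\big(\tau_{t_1}(x_1)\cdots\tau_{t_r}(x_r)\big)
\]
therefore vanishes near $0\in\bbR^r$.
It is the boundary value of a holomorphic function on the tube $\Im t_1<\dots<\Im t_r<\Im t_1+\beta$. This is Araki's theorem \cite{Ara68} when $\beta<\infty$, and follows from $P_\omega,P_{\omega'}\ge0$ when $\beta=\infty$.
By the edge-of-the-wedge theorem, it vanishes identically.
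Additivity and local normality now give $\omega=\omega'$.
\end{proof}

\begin{cor}\label{cor:gen}
A primary $\beta$-KMS state is determined by the values of $\lambda_\omega$ on any set of homogeneous strong generators of $V$.
If $V$ is $C_2$-cofinite, then the vacuum is the only primary ground state.
\end{cor}

\begin{proof}
The first claim follows from Lemma~\ref{lem:gen} and Theorem~\ref{thm:zhu}.
If $V/C_2(V)$ is finite-dimensional, then its elements of positive weight are nilpotent, so it has only one character.
The vacuum is a primary ground state, and is therefore the only one.
\end{proof}

\section{The Virasoro nets}\label{sec:vir}

In this section $\cA=\Vir_c$ with $c>1$. Its VOA is strongly generated by $\nu$.
By \eqref{eq:nu} and Corollary~\ref{cor:gen}, a primary $\beta$-KMS state is determined by its energy density. It remains to find which densities occur.

\subsection{The free field realisation}

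Let $J$ be the $U(1)$-current on its Fock space $\cF$, with vacuum two-point function
\[
\Delta(y_1-y_2),\qquad\Delta(y)=\frac1{2\pi}\int_0^\infty p\,e^{-ipy}\,dp.
\]
Let $\cB(I)$ be the von Neumann algebra generated by the unitaries $e^{iJ(g)}$ with $\supp g\subset I$.
Define $\kappa>0$ by $c=1+24\pi\kappa^2$, and set
\[
T:=\tfrac12\wick{J^2}+\kappa J'.
\]
By \cite{BSM90} (see also \cite{CLTW2}), the unitaries $e^{iT(g)}$ generate a translation covariant copy of $\cA$ inside $\cB$, with $\cA(I)\subset\cB(I)$ for every bounded interval.
The closed subspace that it generates from the Fock vacuum is $H_0$.
The space $\cF^\infty$ of smooth vectors for the conformal Hamiltonian of $\cB$ is invariant under $J(g)$, $T(g)$ and the unitary groups they generate.
It is therefore a core for all powers of a local Hamiltonian.

For $q\in\bbR$, let $\omega_q$ be the quasi-free state of $\cB$ with
\begin{equation}\label{eq:quasifree}
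\omega_q(J(y))=q,\qquad\omega_q(\wick{J(y)J(0)})=q^2+\int e^{-ipy}\,d\sigma_\beta(p),\qquad d\sigma_\beta:=\frac{|p|}{e^{\beta|p|}-1}\,\frac{dp}{2\pi},
\end{equation}
where $\sigma_\infty=0$.
This is a primary $\beta$-KMS state \cite{CLTW2,Tan18}. So is its restriction to $\cA$, whose energy density is
\begin{equation}\label{eq:eq}
e(q)=\frac\pi{12\beta^2}+\frac{q^2}2.
\end{equation}

We will need to control Wick polynomials of $J$ in terms of the Virasoro algebra alone.

\begin{lem}\label{lem:wick}
Let $N=T(\chi)+C$ be a local Hamiltonian for $I$, acting on $\cF$, and let $\cD:=\bigcap_m\Dom N^m$.
\begin{enumerate}[i)]
\item For $g$ supported in $I$, the operators $J(g)$ and $T(g)$ map $\cD$ continuously to itself.
\item The forms $\wick{J(y_1)\cdots J(y_n)}$ extend from $\cF^\infty$ to $\cD$, and are smooth in $y\in I^n$. Each derivative of $\langle\zeta,\wick{J(y_1)\cdots J(y_n)}\zeta'\rangle$ is bounded by $C\|N^m\zeta\|\,\|N^m\zeta'\|$ for some $C$ and $m$.
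\end{enumerate}
\end{lem}

\begin{proof}
Let $I_1$ be an interval which contains $I$ in its interior and near which $\chi=1$.
For real $g$ supported in $I_1$, conjugate $N$ by a Weyl operator whose test function has derivative $\pm g$ on $\supp\chi$.
This gives $N\pm J(g)+\frac12\|g\|_2^2\ge0$, so $\|N^{-1/2}J(g)N^{-1/2}\|\le C\|g\|_2$.
The corresponding bound for $T$ is Lemma~\ref{lem:forms}(i).

Let $X$ be $J$ or $T$, let $\theta$ be supported in $I_1$, and write $\mathbf e_p(y)=e^{ipy}$.
Iterating the relation $[N,X(g)]=iX(g')$ on $\cF^\infty$ gives
\[
(N+p)^lX(\theta\mathbf e_p)=\sum_{j=0}^l\binom lj i^jX(\theta^{(j)}\mathbf e_p)N^{l-j}.
\]
The case $p=0$ proves (i). For $p\ge0$ and $l>m$ we obtain
\begin{equation}\label{eq:lowering}
\|N^mJ(\theta\mathbf e_p)\zeta\|\le C(1+p)^{m+\frac12-l}\,\|N^{l+\frac12}\zeta\|.
\end{equation}

Now take $\theta$ real and equal to $1$ near $I$, and set $a(y):=\frac1{2\pi}\int_0^\infty e^{-ipy}J(\theta\mathbf e_p)\,dp$.
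By \eqref{eq:lowering}, this is a smooth function of $y$ with values in the continuous operators on $\cD$. Near $I$ we have $J=a+a^*$.
Let $\mathcal N(y_1,\dots,y_n)$ be the symmetrised product of the $J(y_i)$ in which every $a^*$ is placed to the left of every $a$.
These forms satisfy the bounds in (ii).

All commutators among $a$ and $a^*$ are scalars.
By Wick's theorem, $\wick{J(y_1)\cdots J(y_n)}$ is a sum of $\mathcal N$-products multiplied by products of the scalar contraction $\wick{J(y_i)J(y_j)}-\mathcal N(y_i,y_j)$.
That contraction is minus the vacuum expectation value of $\mathcal N(y_i,y_j)$. It is smooth because the vacuum lies in $\cD$, and (ii) follows.
\end{proof}

\subsection{Extending a KMS state to the current}

Let $\cP$ be the $*$-algebra generated by the operators $J(g)$ and $T(g)$ on $\cF^\infty$, for $g\in C_c^\infty(\bbR)$.
Call a linear functional $\eta$ on $\cP$ \emph{smooth} if the distributions $\eta(\wick{J(y_1)\cdots J(y_n)})$ are smooth functions, and all values of $\eta$ are computed from them by Wick's theorem.

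\begin{prop}\label{prop:extension}
Let $\beta<\infty$, and let $\omega$ be a primary $\beta$-KMS state of $\cA$ with energy density $e$.
Then there is a smooth, translation invariant state $\eta$ on $\cP$ such that
\begin{equation}\label{eq:ward2}
\eta(XT(g))=e\,\eta(X)\int g+\eta([X,T(Kg)])
\end{equation}
for every $g\in C_c^\infty(\bbR)$ and every polynomial $X$ in the smeared currents.
\end{prop}

\begin{proof}
\emph{Step 1: Extension to a long interval.}
Let $I_R=[-R,R]$. Choose $\varphi\in\Diff(S^1)$ which is the identity on $I_R$ and sends $-R-1$ to $\infty$.
Let $\Pi$ be the projection of $\cF$ onto $H_0$, and set
\[
\iota(x):=U(\varphi)^*\,(\Pi x|_{H_0})\,U(\varphi)\qquad(x\in\cB(I_R)).
\]
If $x\in\cB([a,b])$, then $\Pi x|_{H_0}$ commutes with $\cA(I)$ for all $I\subset(b,\infty)$.
By additivity and Haag duality, it belongs to the algebra of the arc $[-\infty,b]$. Hence
\begin{equation}\label{eq:loc}
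\iota(x)\in\cA([-R-1,b]).
\end{equation}
The map $\iota$ is normal, unital and completely positive, and is an $\cA(I_R)$-bimodule map.
So $\omega\circ\iota$ is a normal state of $\cB(I_R)$ which agrees with $\omega$ on $\cA(I_R)$.
It is given by a vector $\zeta_R\in\cF$, and the Schwarz inequality for $\iota$ gives $\|\iota(x)\Psi\|\le\|x\zeta_R\|$.

Fix an interval $I$ and a local Hamiltonian $N$ for it.
For large $R$ and $|t|\le R/2$, the vector $\zeta:=e^{-itP}\zeta_R$ gives $N$ the same spectral measure as $\Psi$ does. By Proposition~\ref{prop:range}(i),
\begin{equation}\label{eq:uniform}
\|N^m\zeta\|=\|N^m\Psi\|<\infty\qquad\text{for all }m.
\end{equation}

\emph{Step 2: An approximate Ward identity.}
Let $I_0$ lie in the interior of $I$, let $x\in\cB(I_0)$, and let $g$ be supported in $I_0$.
Let $G$ be a smooth function supported in $I$ which agrees with $Kg$ near $I_0$.
Apply \eqref{eq:ward} to the operator $\iota(\tau_t(x))$ and the test function $g(\cdot-t)$.
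Using cutoff functions of a fixed shape, write $Kg(\cdot-t)=G_1+G_2+G_3$, where
\[
\supp G_1\subset I_R,\qquad\supp G_2\subset[-R-2,-R+1],\qquad\supp G_3\cap[-R-1,R-1]=\emptyset.
\]

By \eqref{eq:loc}, $G_3$ does not contribute.
By the bimodule property, the terms involving $g$ and $G_1$ can be computed in the vector $\zeta_R$. Locality in $\cF$ then allows us to replace $G_1$ by $G(\cdot-t)$.
Finally, $k$ decays exponentially at the left end, so all derivatives of $G_2$ tend to zero as $R\to\infty$, uniformly for $|t|\le R/2$.
By translation invariance of $\omega$, so do $\|T(G_2)\Psi\|$ and $\|T(\bar G_2)\Psi\|$. We conclude that
\begin{equation}\label{eq:approx}
\Big|\langle x^*\zeta,T(g-G)\zeta\rangle+\langle T(\bar G)\zeta,x\zeta\rangle-e\langle\zeta,x\zeta\rangle\int g\Big|\le\epsilon_R\big(\|x\zeta\|+\|x^*\zeta\|\big),
\end{equation}
where $\epsilon_R\to0$ is independent of $x$ and $t$.

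Take for $x$ the $n$-th difference quotients at $s=0$ of $e^{isJ(h)}$, with $h$ real and supported in $I_0$.
By Lemma~\ref{lem:wick}(i) we may pass to the limit, so \eqref{eq:approx} holds for $x=J(h)^n$.
These powers span the polynomials in the currents smeared in $I_0$.

\emph{Step 3: Averaging.}
Consider the functionals
\[
\eta_R(X):=\frac1R\int_{-R/2}^{R/2}\langle\zeta_R,\tau_t(X)\zeta_R\rangle\,dt,
\]
which are defined on any given $X\in\cP$ once $R$ is large.
By \eqref{eq:uniform} and Lemma~\ref{lem:wick}, the functions $\eta_R(\wick{J(y_1)\cdots J(y_n)})$ and all their derivatives are locally bounded, uniformly in $R$.
Along a suitable sequence $R\to\infty$ they converge in $C^\infty$ for every $n$.
Wick's theorem extends from $\cF^\infty$ to $\cD$ by continuity, so $\eta_R$ converges to a smooth state $\eta$.
Translating $X$ changes $\eta_R(X)$ by $O(1/R)$, so $\eta$ is translation invariant.
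Finally, \eqref{eq:approx} gives \eqref{eq:ward2}.
\end{proof}

The states $\omega_q$ are also smooth and satisfy \eqref{eq:ward2}, with $e=e(q)$.
Indeed, Proposition~\ref{prop:range} applies to their restrictions to $\cA$, so Lemma~\ref{lem:wick} gives smoothness.
As $\omega_q$ is a primary KMS state of $\cB$, the proof of Lemma~\ref{lem:ward} in case (b) applies to any $x\in\cB(I)$.
One then passes to polynomials as in Step 2.

\subsection{The lower bound on the energy density}

Let $M=\bbC[J,J',J'',\dots]$ be the space of Wick polynomials, graded by giving $J^{(j)}$ weight $j+1$.
This is the Heisenberg vertex algebra.
The operator product expansion
\[
-2\pi\,T(y)v(0)\sim\sum_{m\in\bbZ}y^{-m-2}(L_mv)(0)
\]
makes $M$ a Virasoro module of central charge $c$, in which $L_0$ is the weight and $L_{-1}$ is the derivative.
The following lemma is where we use that $c>1$.

\begin{lem}\label{lem:fock}
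For every $n\ge2$, we have $M(n)=\sum_{m\ge1}L_{-m}M(n-m)$.
\end{lem}

\begin{proof}
Let $\mathsf p(n)=\dim M(n)$ be the number of partitions of $n$.
For $c>1$, the Verma module of lowest weight $1$ and the universal vacuum module are irreducible \cite{KR87}.
So $1\in M$ generates a submodule whose weight $n$ space has dimension $\mathsf p(n)-\mathsf p(n-1)$.
In the quotient, $J$ is a non-zero lowest weight vector of weight $1$. It generates a submodule whose weight $n$ space has dimension $\mathsf p(n-1)$.
These dimensions add up to $\mathsf p(n)$, so $M$ is generated from $1$ and $J$ by the operators $L_{-m}$ with $m\ge1$.
\end{proof}

\begin{lem}\label{lem:recursion}
There are constants $c_{n,m}$, depending only on $\beta$, with the following property.
Let $\eta$ be a smooth, translation invariant functional satisfying \eqref{eq:ward2}, and let $\lambda(v):=\eta(v(0))$ for $v\in M$. Then
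\begin{equation}\label{eq:recursion}
\lambda(L_{-1}v)=0,\qquad\lambda(L_{-n}v)=-2\pi e\,\delta_{n,2}\,\lambda(v)+\sum_{m\ge0}c_{n,m}\lambda(L_mv)\quad(n\ge2).
\end{equation}
For any $e\in\bbC$, a solution $\lambda$ of \eqref{eq:recursion} is determined by $\lambda(1)$ and $\lambda(J)$.
\end{lem}

\begin{proof}
The first equation is translation invariance.
In \eqref{eq:ward2}, take $g$ supported away from $0$ and $X=\wick{J(y_1)\cdots J(y_r)}$ with the $y_i$ near $0$.
All terms are smooth in the $y_i$. Differentiating at $y_i=0$ gives the same identity for $X=v(0)$.

By Wick's theorem, $[v(0),T(G)]$ is a linear combination of the terms $G^{(m+1)}(0)(L_mv)(0)$ with $m\ge-1$, with universal coefficients.
Hence, for real $y\ne0$,
\[
\eta(v(0)T(y))=e\,\lambda(v)+\sum_{m\ge0}c_m\,k^{(m+1)}(-y)\,\lambda(L_mv)
\]
for universal constants $c_m$.
On the other hand, Wick's theorem and Taylor's formula show that the left-hand side has the asymptotic expansion $-\frac1{2\pi}\sum_my^{-m-2}\lambda(L_mv)$ as $y\to0$.
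Comparing the coefficients of $y^{n-2}$ gives \eqref{eq:recursion}.
The last claim follows from Lemma~\ref{lem:fock} by induction on the weight.
\end{proof}

\begin{thm}\label{thm:vir}
Let $c>1$ and $0<\beta\le\infty$. The primary $\beta$-KMS states of $\Vir_c$ are exactly the restrictions of the states $\omega_q$ with $q\ge0$. These are pairwise distinct, with energy densities given by \eqref{eq:eq}.
\end{thm}

\begin{proof}
A primary $\beta$-KMS state is determined by its energy density $e$, so we only need to show that $e\ge\pi/12\beta^2$.
For $\beta=\infty$ this is part of Proposition~\ref{prop:finite}.
Let $\beta<\infty$, and suppose that $e=\pi/12\beta^2-r^2/2$ with $r>0$.
Let $\eta$ be the state of Proposition~\ref{prop:extension}, and let $\lambda(v)=\eta(v(0))$.

For real $q$, the functional $\lambda_q(v):=\omega_q(v(0))$ solves \eqref{eq:recursion} with parameter $e(q)$.
Each $\lambda_q(v)$ is a polynomial in $q$, so the same holds for complex $q$.
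In particular, $\lambda_{ir}$ and $\lambda_{-ir}$ solve the same recursion as $\lambda$.
Since $\lambda_{\pm ir}(1)=1$ and $\lambda_{\pm ir}(J)=\pm ir$, Lemma~\ref{lem:recursion} shows that
\[
\lambda=\alpha\lambda_{ir}+(1-\alpha)\lambda_{-ir}\qquad\text{for some }\alpha\in\bbC.
\]
Evaluate this on the monomials $J^{(j)}J$ and use \eqref{eq:quasifree}. We find that the smooth function $u(y):=\eta(\wick{J(y)J(0)})$ has the same Taylor series at $0$ as
\begin{equation}\label{eq:taylor}
-r^2+\int e^{-ipy}\,d\sigma_\beta(p).
\end{equation}

We now use that $\eta$ is positive.
By the Bochner--Schwartz theorem, $\Delta+u$ is the Fourier transform of a positive measure.
Hence $u$ is the Fourier transform of a signed measure $\sigma$ which is positive on $(-\infty,0]$.
As $u$ is even, $\sigma$ is even, and therefore positive everywhere.
As $u$ is smooth, $\sigma$ has all moments.

By \eqref{eq:taylor}, the positive measures $\sigma+r^2\delta_0$ and $\sigma_\beta$ have the same moments.
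The measure $\sigma_\beta$ decays exponentially, so it is determined by its moments. Thus $\sigma_\beta=\sigma+r^2\delta_0$.
This is impossible, because $\sigma_\beta$ has no atom at $0$.
\end{proof}

Restricting to the Virasoro subnet gives a bound for arbitrary nets.

\begin{cor}
Every primary $\beta$-KMS state of a conformal net with central charge $c>1$ has energy density at least $\pi/12\beta^2$.\qed
\end{cor}

\begin{rem}
The primary KMS states of all Virasoro nets are now known at all temperatures.
For $c\le1$ and $\beta<\infty$ they were found in \cite{CLTW1,CLTW2}.
For $c<1$ the VOA is $C_2$-cofinite, so the vacuum is the only primary ground state.
For $c=1$ the primary ground states are the restrictions of the $\omega_q$, since the case $\beta=\infty$ of the above proof also works when $\kappa=0$.
\end{rem}

\end{document}
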